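\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\Ep}{\mathrm{E}}
\newcommand{\Prr}{\mathrm{P}}
\newcommand{\hs}[1]{|||#1|||}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof of optimal rates for PCA-based estimation]{A short proof of the optimal rates for PCA-based estimation in functional linear regression with functional responses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper revisits estimation of the coefficient function in a linear regression of one random function on another. Imaizumi and Kato found the convergence rates of two estimators built from functional principal component analysis (PCA), together with a minimax lower bound. We give short, self-contained proofs of their three theorems. Both upper bounds follow from one deterministic lemma, obtained by projecting the eigenvalue equation of the covariance operator onto the discarded empirical components. Empirical eigenfunctions are never expanded or shown to be consistent, and the only probabilistic fact needed about the empirical covariance is its root-$n$ consistency. The argument requires no spacing between eigenvalues, and it admits larger truncation levels and rougher coefficient functions than the original one.
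\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the functional linear model
\begin{equation}
\Ep(Y \mid X)(s) = \Ep\{Y(s)\} + \int_{I} b(s,t) [ X(t) - \Ep\{X(t)\} ] dt, \label{eq: model}
\end{equation}
in which $X$ and $Y$ are random elements of $L^{2}(I)$, $I=[0,1]$, and the kernel $b$ is to be recovered from $n$ independent observations. Suppose that the eigenvalues of the covariance operator of $X$ decay like $k^{-\alpha}$, and that the coefficients of $b(s,t)$ along the eigenfunctions, in the variable $t$, decay like $k^{-\beta}$. The main theorem of \citet{ImKa18} states that regression on the first $m$ empirical principal components has integrated squared error $O_{\Prr}(n^{-1}m^{\alpha+1}+m^{-2\beta+1})$. They also treat an estimator truncated in both variables, and show that the best resulting rate, $n^{-(2\beta-1)/(\alpha+2\beta)}$, is minimax optimal.

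Their proof of the upper bound develops the method of \citet{HaHo07}. It expands each empirical eigenfunction around its population counterpart, splits the resulting error in each coefficient of $b$ into four terms, and controls these terms through fourth-moment calculations and sums of reciprocal eigenvalue gaps. The doubly truncated estimator calls for a further round of such estimates.

Our purpose is to show that these steps can be dropped. Given the predictors, the error of the estimator is the sum of a noise term, whose variance is explicit, and the part of $b$ that acts on the discarded empirical components. So we only need to know how much of the $k$-th population eigenfunction is discarded. If the $k$-th eigenvalue is at least three times the $m$-th, the eigenvalue equation answers this in one line. Otherwise $k$ is at least of order $m$, and we can afford to lose the whole eigenfunction. The same lemma, applied to the adjoint of $b$, handles the double truncation. The only perturbation result we quote is Weyl's inequality for eigenvalues. For the lower bound, a conditioning argument replaces the Cameron--Martin formula used by \citet{ImKa18}.

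The ingredients have precedents. The conditional bias--variance decomposition is standard for principal component regression. The closest work is \citet{Wa18}, who uses it with scalar responses and also splits the bias at an auxiliary index below the truncation level; see also \citet{HuWa22}. Those papers obtain prediction bounds for sub-Gaussian predictors, and the estimation bound in \citet{Wa18} retains the distance between an empirical and a population spectral projection as a remainder. Our one-line estimate (\ref{eq: key}) is the single-vector case of the $\sin\Theta$ theorem of \citet{DaKa70}. Creating a gap by comparing eigenspaces at two different levels is also a known device. It underlies the gap-free Wedin theorem of \citet{AlLi16}, and \citet[Proposition 1]{DiFoHs16} use it for targets spanned by finitely many eigenfunctions. What we add is the observation that this estimate, applied to each eigenfunction with its own gap, already yields the sharp rates.

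Other analyses also relax the conditions on eigenvalue spacings. \citet{HoKi15} prove consistency under minimal assumptions, and \citet{Re15} derives rates that allow repeated eigenvalues. The theory of spectral regularization \citep{BaPeRo07,BlMu18,MoMuSu22} covers spectral cut-off for bounded or light-tailed predictors under source conditions, such as $b=hK^{a}$ with $K$ the covariance operator and $h$ Hilbert--Schmidt. The present assumptions guarantee that condition only for $a<(2\beta-1)/(2\alpha)$, whereas the optimal rate corresponds to the excluded endpoint, so those results do not directly give the theorems below. In another direction, \citet{YaYa26} obtain optimal rates for PCA-based regression with scalar responses and discretely observed predictors, by a refined perturbation analysis. We consider fully observed curves only.

Section \ref{sec: setup} defines the estimators. Section \ref{sec: main results} states the theorems and checks that they contain those of \citet{ImKa18}. The Appendix gives the proofs.

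\subsection{Notation}
Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^{2}(I)$, and $\hs{\cdot}$ for the norm of $L^{2}(I^{2})$. A kernel $R\in L^{2}(I^{2})$ is identified with the operator $(Rh)(s)=\int_{I}R(s,t)h(t)dt$, whose adjoint is $R^{*}(s,t)=R(t,s)$. Then $\hs{\cdot}$ is the Hilbert--Schmidt norm: $\hs{R}^{2}=\hs{R^{*}}^{2}=\sum_{k}\|Re_{k}\|^{2}$ for every orthonormal basis $\{e_{k}\}$, and composing $R$ with an orthogonal projection on either side does not increase it. The kernel $(f\otimes g)(s,t)=f(s)g(t)$ has norm $\|f\|\|g\|$. The relation $a_{n}\sim c_{n}$ means that both $a_{n}/c_{n}$ and $c_{n}/a_{n}$ are bounded.

\section{Setup and estimators}
\label{sec: setup}

Let $(X,Y)$ have finite second moments and satisfy (\ref{eq: model}) with $b\in L^{2}(I^{2})$. Let $(X_{i},Y_{i})$, $1\leq i\leq n$, be independent copies, and put $\mE=Y-\Ep(Y\mid X)$ and $\mE_{i}=Y_{i}-\Ep(Y_{i}\mid X_{i})$. With $\overline{X}$ the sample mean, the covariance $K(s,t)=\Cov\{X(s),X(t)\}$ and its empirical version have spectral expansions
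\[
K=\sum_{k=1}^{\infty}\kappa_{k}\,\phi_{k}\otimes\phi_{k},\qquad
\hat{K}=\frac{1}{n}\sum_{i=1}^{n}(X_{i}-\overline{X})\otimes(X_{i}-\overline{X})=\sum_{k=1}^{\infty}\hat{\kappa}_{k}\,\hat{\phi}_{k}\otimes\hat{\phi}_{k}.
\]
Here the eigenvalues are non-increasing, and $\{\phi_{k}\}$ and $\{\hat{\phi}_{k}\}$ are orthonormal bases of $L^{2}(I)$. Any choice of the $\hat{\phi}_{k}$ that is measurable in $X_{1},\dots,X_{n}$ is allowed.

Define the scores $\hat{\xi}_{i,k}=\langle X_{i}-\overline{X},\hat{\phi}_{k}\rangle$. The single truncation estimator, studied earlier by \citet{CrMa13} for prediction, is
\begin{equation}
\hat{b}=\sum_{k=1}^{m_{n}}\frac{1}{n\hat{\kappa}_{k}}\sum_{i=1}^{n}\hat{\xi}_{i,k}\,Y_{i}\otimes\hat{\phi}_{k}, \label{eq: first estimator}
\end{equation}
and the double truncation estimator is
\begin{equation}
\tilde{b}=\sum_{j=1}^{m_{n,1}}\sum_{k=1}^{m_{n,2}}\frac{1}{n\hat{\kappa}_{k}}\sum_{i=1}^{n}\hat{\xi}_{i,k}\langle Y_{i},\hat{\phi}_{j}\rangle\,\hat{\phi}_{j}\otimes\hat{\phi}_{k}. \label{eq: second estimator}
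\end{equation}
The truncation levels are non-random positive integers, and terms with $\hat{\kappa}_{k}=0$ are omitted.

\section{Main results}
\label{sec: main results}

\subsection{Rates of convergence}

The upper bounds hold under the following conditions.

\begin{assumption}
\label{as: 1}
For some $\alpha>1$, $\beta>1/2$, and $C>1$,
\begin{align}
&\Ep(\|X-\Ep X\|^{4})\leq C,\quad \Ep(\|\mE\|^{2}\mid X)\leq C \ \text{almost surely}, \label{eq: moments}\\
&C^{-1}k^{-\alpha}\leq\kappa_{k}\leq Ck^{-\alpha}\quad (k\geq1), \label{eq: eigenvalues}\\
&\|b\phi_{k}\|\leq Ck^{-\beta}\quad (k\geq1). \label{eq: smooth t}
\end{align}
\end{assumption}

For the double truncation we also use, for some $\gamma>1/2$, the condition
\begin{equation}
\|b^{*}\phi_{j}\|\leq Cj^{-\gamma}\quad (j\geq1). \label{eq: smooth s}
\end{equation}

These conditions are weaker than Assumption 1 of \citet{ImKa18}. Writing $\xi_{k}=\langle X-\Ep X,\phi_{k}\rangle$ and $b_{j,k}=\langle b\phi_{k},\phi_{j}\rangle$, they require $\alpha>1$, $\beta>\alpha/2+1$, $\gamma>1/2$, and
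\begin{gather*}
\Ep(\|\mE\|^{2}\mid X)\leq C_{1},\qquad \Ep(\xi_{k}^{4})\leq C_{1}\kappa_{k}^{2},\qquad |b_{j,k}|\leq C_{1}j^{-\gamma}k^{-\beta},\\
\kappa_{k}\leq C_{1}k^{-\alpha},\qquad \kappa_{k}-\kappa_{k+1}\geq C_{1}^{-1}k^{-\alpha-1}.
\end{gather*}
Minkowski's inequality then gives $\{\Ep(\|X-\Ep X\|^{4})\}^{1/2}\leq C_{1}^{1/2}\sum_{k}\kappa_{k}$, and summing the spacings gives $\kappa_{k}\geq k^{-\alpha}/(C_{1}\alpha)$. Moreover, $\|b\phi_{k}\|^{2}=\sum_{j}b_{j,k}^{2}$ and $\|b^{*}\phi_{j}\|^{2}=\sum_{k}b_{j,k}^{2}$. Hence (\ref{eq: moments})--(\ref{eq: smooth s}) hold with a constant $C$ determined by $\alpha,\beta,\gamma,C_{1}$.

\begin{theorem}
\label{thm: main1}
Under Assumption \ref{as: 1}, if $m_{n}=o\{n^{1/(2\alpha)}\}$, then
\[
\hs{\hat{b}-b}^{2}=O_{\Prr}(n^{-1}m_{n}^{\alpha+1}+m_{n}^{-2\beta+1}).
\]
In particular, if $\beta>\alpha/2$ and $m_{n}\sim n^{1/(\alpha+2\beta)}$, then
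\[
\hs{\hat{b}-b}^{2}=O_{\Prr}\{n^{-(2\beta-1)/(\alpha+2\beta)}\}.
\]
\end{theorem}

This contains Theorem 1 of \citet{ImKa18}, where the truncation level is restricted to $m_{n}=o\{n^{1/(2\alpha+2)}\}$.

\begin{remark}[Uniformity]
We prove a finite-sample statement: for all $n$, all $m=m_{n}$, and all $D\geq1$,
\begin{equation}
\Prr\left\{\hs{\hat{b}-b}^{2}>D^{3}(n^{-1}m^{\alpha+1}+m^{-2\beta+1})\right\}\leq C'(D^{-1}+n^{-1/2}m^{\alpha}), \label{eq: tail}
\end{equation}
where $C'$ depends only on $\alpha,\beta,C$. Thus the theorem holds uniformly over all distributions satisfying Assumption \ref{as: 1} with given constants.
\end{remark}

We turn to the double truncation.

\begin{theorem}
\label{thm: main2}
Under Assumption \ref{as: 1} and (\ref{eq: smooth s}), if $\max\{m_{n,1},m_{n,2}\}=o\{n^{1/(2\alpha)}\}$, then
\begin{equation}
\hs{\tilde{b}-b}^{2}=O_{\Prr}\left\{n^{-1}(m_{n,1}+m_{n,2}^{\alpha+1})+m_{n,1}^{-2\gamma+1}+m_{n,2}^{-2\beta+1}\right\}. \label{eq: double}
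\end{equation}
In particular, if $\beta>\alpha/2$, $m_{n,1}\sim\min\{n^{1/(2\gamma)},(n/\log n)^{1/(2\alpha+2)}\}$, and $m_{n,2}\sim n^{1/(\alpha+2\beta)}$, then
\[
\hs{\tilde{b}-b}^{2}=O_{\Prr}\left[\max\left\{(n/\log n)^{-\frac{2\gamma-1}{2\alpha+2}},\ n^{-\frac{2\gamma-1}{2\gamma}},\ n^{-\frac{2\beta-1}{\alpha+2\beta}}\right\}\right].
\]
\end{theorem}

These are the bounds in Theorem 2 of \citet{ImKa18}. The additional lower bound on $\gamma$ imposed there is not needed.

\subsection{Minimax lower bounds}

Optimality is established in the submodel used by \citet{ImKa18}. Fix $\alpha>1$, $\beta>1/2$, $\gamma>1/2$, $C_{1}>1$, and an orthonormal basis $\{\phi_{k}\}$. Let
\[
Y=bX+\mE,\qquad X=\sum_{k=1}^{\infty}k^{-\alpha/2}U_{k}\phi_{k},
\]
where $\mE,U_{1},U_{2},\dots$ are independent, each $U_{k}$ is uniform on $[-\sqrt{3},\sqrt{3}]$, and $\mE$ is a centered Gaussian element of $L^{2}(I)$ with covariance $\sum_{j}\lambda_{j}\phi_{j}\otimes\phi_{j}$, $\lambda_{1}\geq\lambda_{2}\geq\dots>0$. Let $\mB$ be the set of kernels with $|b_{j,k}|\leq C_{1}j^{-\gamma}k^{-\beta}$ for all $j,k$, and write $\Prr_{b}$ for the law of the sample.

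\begin{theorem}
\label{thm: lower bound}
Let $q=\Phi(-\sqrt{3/\lambda_{1}})$, where $\Phi$ is the standard normal distribution function. In this submodel, for every $n\geq1$ and every estimator $\overline{b}$ computed from $(X_{i},Y_{i})$, $1\leq i\leq n$,
\[
\sup_{b\in\mB}\Prr_{b}\left\{\hs{\overline{b}-b}^{2}\geq 2^{-4\beta}q\,n^{-(2\beta-1)/(\alpha+2\beta)}\right\}\geq q/2.
\]
\end{theorem}

This is Theorem 3 of \citet{ImKa18}, with constants valid for every sample size.

\appendix

\section{Proofs}

We write $\lesssim$ for an inequality up to a factor determined by $\alpha,\beta,C$ and, where they occur, the exponents $\gamma$ and $p$.

\subsection{Proof of Theorem \ref{thm: main1}}

Put $\Delta=\hat{K}-K$ and $\delta=\hs{\Delta}$. With $Z_{i}=X_{i}-\Ep X$, we have $\Delta=n^{-1}\sum_{i}(Z_{i}\otimes Z_{i}-K)-\overline{Z}\otimes\overline{Z}$. The summands are independent and centered, so
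\begin{equation}
\Ep(\delta)\leq\{n^{-1}\Ep(\|Z_{1}\|^{4})\}^{1/2}+n^{-1}\Ep(\|Z_{1}\|^{2})\lesssim n^{-1/2}. \label{eq: delta}
\end{equation}
By Markov's inequality, the event $A_{m}=\{\delta\leq\kappa_{m}/2\}$ satisfies $\Prr(A_{m}^{c})\lesssim n^{-1/2}m^{\alpha}$. Weyl's inequality \citep[Lemma 4.2]{Bo00} states that $|\hat{\kappa}_{k}-\kappa_{k}|\leq\delta$ for all $k$, and hence
\begin{equation}
\kappa_{m}/2\leq\hat{\kappa}_{m}\leq3\kappa_{m}/2\quad\text{on } A_{m}. \label{eq: weyl}
\end{equation}
Let $P_{m}$ be the orthogonal projection onto the span of $\hat{\phi}_{1},\dots,\hat{\phi}_{m}$, and let $Q_{m}$ be the complementary projection.

\begin{lemma}
\label{lem: bias}
Let $p>1/2$, and let $R\in L^{2}(I^{2})$ satisfy $\|R\phi_{k}\|\leq Ck^{-p}$ for all $k$. Then, on $A_{m}$,
\[
\hs{RQ_{m}}^{2}\lesssim m^{-2p+1}+m\delta^{2}.
\]
\end{lemma}

\begin{proof}
Let $r\geq0$ be the number of indices $k$ with $\kappa_{k}\geq3\kappa_{m}$. Then $r<m$. Since $\kappa_{r+1}<3\kappa_{m}$, condition (\ref{eq: eigenvalues}) also gives $m\lesssim r+1$.

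Fix $k\leq r$. Applying $Q_{m}$, which commutes with $\hat{K}$, to the equation $\kappa_{k}\phi_{k}=\hat{K}\phi_{k}-\Delta\phi_{k}$, we get
\[
\kappa_{k}Q_{m}\phi_{k}=\hat{K}Q_{m}\phi_{k}-Q_{m}\Delta\phi_{k}.
\]
On the range of $Q_{m}$, the operator norm of $\hat{K}$ is at most $\hat{\kappa}_{m}\leq3\kappa_{m}/2\leq\kappa_{k}/2$. Taking norms and rearranging gives
\begin{equation}
\|Q_{m}\phi_{k}\|\leq2\|\Delta\phi_{k}\|/\kappa_{k}. \label{eq: key}
\end{equation}

Now split $R=\sum_{k}(R\phi_{k})\otimes\phi_{k}$ at $r$ to obtain
\[
\hs{RQ_{m}}\leq\sum_{k\leq r}\|R\phi_{k}\|\,\|Q_{m}\phi_{k}\|+\Big(\sum_{k>r}\|R\phi_{k}\|^{2}\Big)^{1/2}.
\]
By (\ref{eq: key}), the Cauchy--Schwarz inequality, and $\sum_{k}\|\Delta\phi_{k}\|^{2}=\delta^{2}$,
\[
\hs{RQ_{m}}^{2}\lesssim\delta^{2}\sum_{k\leq m}k^{2\alpha-2p}+(r+1)^{-2p+1}\lesssim m\delta^{2}(1+m^{2\alpha-2p})+m^{-2p+1}.
\]
The lemma follows because $\delta^{2}m^{2\alpha}\lesssim1$ on $A_{m}$.
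\end{proof}

Take $m=m_{n}$ and work on $A_{m}$. The definition of the scores gives
\[
\sum_{i=1}^{n}\hat{\xi}_{i,k}=0,\qquad \sum_{i=1}^{n}\hat{\xi}_{i,k}(X_{i}-\overline{X})=n\hat{\kappa}_{k}\hat{\phi}_{k},\qquad \sum_{i=1}^{n}\hat{\xi}_{i,k}^{2}=n\hat{\kappa}_{k}.
\]
By (\ref{eq: model}), $Y_{i}$ equals $b(X_{i}-\overline{X})+\mE_{i}$ plus a term that does not depend on $i$. Substituting this in (\ref{eq: first estimator}) and using the first two identities, we find $\hat{b}=bP_{m}+N$, that is,
\[
\hat{b}-b=N-bQ_{m},\qquad N=\sum_{k=1}^{m}\frac{1}{n\hat{\kappa}_{k}}\sum_{i=1}^{n}\hat{\xi}_{i,k}\,\mE_{i}\otimes\hat{\phi}_{k}.
\]
Given $\mathbf{X}=(X_{1},\dots,X_{n})$, which determines $A_{m}$, the errors $\mE_{i}$ are independent and centered. As the $\hat{\phi}_{k}$ are orthonormal, the third identity and (\ref{eq: weyl}) yield
\[
\Ep(\hs{N}^{2}\mid\mathbf{X})=\sum_{k=1}^{m}\sum_{i=1}^{n}\frac{\hat{\xi}_{i,k}^{2}\,\Ep(\|\mE_{i}\|^{2}\mid X_{i})}{(n\hat{\kappa}_{k})^{2}}\leq\frac{Cm}{n\hat{\kappa}_{m}}\lesssim n^{-1}m^{\alpha+1}.
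\]
Together with Lemma \ref{lem: bias} for $R=b$ and $p=\beta$, this shows that on $A_{m}$,
\[
\Ep(\hs{\hat{b}-b}^{2}\mid\mathbf{X})\lesssim n^{-1}m^{\alpha+1}+m^{-2\beta+1}+m\delta^{2}.
\]
On $A_{m}\cap\{\delta\leq Dn^{-1/2}\}$, the right side is $\lesssim D^{2}(n^{-1}m^{\alpha+1}+m^{-2\beta+1})$. By (\ref{eq: delta}), this event fails with probability $\lesssim D^{-1}+n^{-1/2}m^{\alpha}$. The conditional Markov inequality now gives (\ref{eq: tail}), and with it the first assertion. The second follows since $n^{1/(\alpha+2\beta)}=o\{n^{1/(2\alpha)}\}$ when $\beta>\alpha/2$. \qed

\subsection{Proof of Theorem \ref{thm: main2}}

Write $m=m_{n,1}$, and let $\hat{b}$ have truncation level $m_{n,2}$. Comparing (\ref{eq: first estimator}) with (\ref{eq: second estimator}) shows that $\tilde{b}=P_{m}\hat{b}$. Hence $\tilde{b}-b=P_{m}(\hat{b}-b)-Q_{m}b$, and
\[
\hs{\tilde{b}-b}\leq\hs{\hat{b}-b}+\hs{b^{*}Q_{m}}.
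\]
Theorem \ref{thm: main1} bounds the first term. Since $\Prr(A_{m})\to1$ and $\delta=O_{\Prr}(n^{-1/2})$, Lemma \ref{lem: bias} with $R=b^{*}$ and $p=\gamma$ gives $\hs{b^{*}Q_{m}}^{2}=O_{\Prr}(m^{-2\gamma+1}+n^{-1}m)$. This proves (\ref{eq: double}). The particular levels in the theorem are $o\{n^{1/(2\alpha)}\}$ and satisfy $n^{-1}m=O(m^{-2\gamma+1})$, so the last assertion follows by substitution. \qed

\subsection{Proof of Theorem \ref{thm: lower bound}}

We carry out the argument of \citet{As83} directly, on a signed version of the hypercube used by \citet{HaHo07} and \citet{ImKa18}. Let $\nu=\lceil n^{1/(\alpha+2\beta)}\rceil$. Draw independent uniform signs $\theta_{k}$, $\nu<k\leq2\nu$, independently of the predictors and errors, and generate the sample from
\[
b^{\theta}=\sum_{k=\nu+1}^{2\nu}\theta_{k}k^{-\beta}\,\phi_{1}\otimes\phi_{k}\in\mB.
\]
Let $\overline{\theta}_{k}$ be the sign of $\langle\overline{b}\phi_{k},\phi_{1}\rangle$, with zero counted as positive, and let $H$ be the number of $k\in(\nu,2\nu]$ with $\overline{\theta}_{k}\neq\theta_{k}$. Each such $k$ contributes at least $k^{-2\beta}$ to the squared error, so $\hs{\overline{b}-b^{\theta}}^{2}\geq(2\nu)^{-2\beta}H$.

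Write $\mE_{i}=\varepsilon_{i}\phi_{1}+\mE_{i}^{\perp}$, where $\varepsilon_{i}=\langle\mE_{i},\phi_{1}\rangle$ has law $N(0,\lambda_{1})$. The two parts are jointly Gaussian and uncorrelated, hence independent. Fix $k$, and condition on all the $X_{i}$, all the $\mE_{i}^{\perp}$, and the signs other than $\theta_{k}$. The sample is then a function of the vector
\[
W=\theta_{k}v+(\varepsilon_{1},\dots,\varepsilon_{n})\in\R^{n},\qquad v_{i}=k^{-\beta}\langle X_{i},\phi_{k}\rangle,
\]
and $|v|^{2}\leq3nk^{-\alpha-2\beta}\leq3$. The best guess of $\theta_{k}$ from $W$ picks the larger of two normal densities. It is therefore the sign of $v^{\top}W$, which errs with probability $\Phi(-|v|/\sqrt{\lambda_{1}})\geq q$. Thus $\Prr(\overline{\theta}_{k}\neq\theta_{k})\geq q$ for every $k$, and since $H\leq\nu$,
\[
q\nu\leq\Ep(H)\leq q\nu/2+\nu\,\Prr(H\geq q\nu/2).
\]
So with probability at least $q/2$,
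\[
\hs{\overline{b}-b^{\theta}}^{2}\geq2^{-2\beta-1}q\,\nu^{-2\beta+1}\geq2^{-4\beta}q\,n^{-(2\beta-1)/(\alpha+2\beta)},
\]
where we used $\nu\leq2n^{1/(\alpha+2\beta)}$. This probability is an average over $\theta$, so the same bound holds for at least one fixed $\theta$. \qed

\end{document}
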